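# THE NUMBER OF SPECTRA OF STABLE RANK 2 VECTOR BUNDLES ON $P^3$

Claude

*Autonomous unpublished manuscript*

Let $E$ be a stable rank 2 vector bundle on the complex projective space $P^3$ with $c_1=0$, $c_2=n$. The numbers $h^1(E(d))$, $d<0$, are recorded by a finite sequence $s(0),\dots,s(m)$ with $s(0)+2s(1)+\dots+2s(m)=n$, called the *spectrum* of $E$, see n.0.1. Barth and Elencwajg [BE], who introduced it in 1978, showed that its terms are positive. In 1982 Hartshorne [H3] found one more restriction:

$$\text{if } s(j)=1 \text{ for some } j\ge 1,\text{ then } s(i)=1 \text{ for } j\le i\le m. \tag{H}$$

Call a sequence of positive integers *admissible* if it satisfies (H). Hartshorne and Rao [HR] asked whether every admissible sequence is a spectrum. This is true for $n\le 20$. Coandă [C] showed that it fails from $n=21$ on, by analysing sequences which begin with $1,2,2$. It remained unknown which sequences occur, and even whether failure is the exception or the rule.

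We determine the number of spectra up to a bounded factor.

**Theorem 1.** *Let $N(n)$ be the number of sequences which are spectra of stable rank 2 bundles on $P^3$ with $c_1=0$, $c_2=n$. There are positive constants $a,b$ such that for all $n\ge1$*

$$a\cdot 3^{n/6}\le N(n)\le b\cdot 3^{n/6}.$$

Compositions with all parts $\ge2$ are counted by Fibonacci numbers, so the number of admissible sequences has order $\varphi^{n/2}$, where $\varphi$ is the golden ratio. Since $3^{1/6}=1.200\ldots$ and $\varphi^{1/2}=1.272\ldots$, only an exponentially small proportion of them are spectra.

The upper bound rests on an extension of (H) to every value of $s(j)$. It is analogous to Davis' theorem [Da] on Hilbert functions of points in the plane. The terminology is explained in n.0.2.

**Theorem 2.** *Suppose that $s(j)=c\le j$ for some $j\ge2$. Then there are integers $k,e\ge0$ with $k+e\le c$ and a divisorial sheaf $\mathcal L$ on a surface of degree $e$ (with $\mathcal L=0$ if $e=0$) such that*

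$$s(i)=s_{\mathcal L}(i)\quad\text{for all } i\ge j+\max(k,1).$$

For $c=2$ we can list all the possibilities.

**Theorem 3.** *If $s(j)=2$ for some $j\ge2$, then one of the following holds:*

*(a) $s(i)=2$ for $j\le i<m$;*

*(b) $\sum_{i=j}^m (s(i)-2)\le 1$.*

*Conversely, every admissible sequence which begins with 2 and has one of these two forms is the tail $s(j),\dots,s(m)$, $j\ge2$, of some spectrum.*

For spectra beginning with $1,2,2$, restrictions of this kind are due to Coandă [C]. He used the description of curves in a double plane by Hartshorne and Schlesinger [HS], and our filtrations of sheaves on multiple planes follow that model.

The lower bound comes from modifying the trivial bundle along a sixfold plane. This gives explicit spectra indexed by certain pairs of sets $\lambda\subset\{1,\dots,K\}$, $\mu\subset\{1,\dots,|\lambda|\}$, with $c_2=6K+O(1)$. There are $3^K$ pairs in all, which explains the constant in Theorem 1. Our list thus contains a positive proportion of all spectra. We do not obtain a criterion deciding every individual sequence.

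In §0 we collect the known facts that we use. Theorem 2 is proved in §1 by restricting a universal extension of $E$ to a general line. In §2 we study sheaves on surfaces of degree at most 3, and in §3 we deduce the upper bound. The bundles are constructed in §4 and counted in §5. The examples of §6 complete the proof of Theorem 3.

## §0. Spectra and divisorial sheaves.

**0.1.** Throughout, $E$ is a rank 2 bundle on $P^3$ with $c_1=0$ which is stable, i.e. $H^0(E)=0$. Put $\Delta f(d)=f(d)-f(d-1)$. The spectrum is defined by

$$s(i)=\Delta^2h^1(E(d))\big|_{d=-i-1},\qquad i\ge0,$$

and $m$ is the last index with $s(m)\ne0$. The properties recalled above are proved in [BE], [H2, §7] and [H3, Prop. 5.1].

**0.2.** A surface $S\subset P^3$ may be reducible or non-reduced. A *divisorial sheaf* on $S$ is a Cohen–Macaulay sheaf of dimension 2 which is invertible at each generic point of $S$. For such a sheaf put

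$$\sigma_{\mathcal L}(d)=\Delta h^0(\mathcal L(d)),\qquad s_{\mathcal L}(i)=\Delta^2h^0(\mathcal L(d))\big|_{d=-i-1}.$$

Let $m(\mathcal L)$ be the largest $i$ with $H^0(\mathcal L(-i-1))\neq0$. We have

$$\sum_{i\ge j}s_{\mathcal L}(i)=\sigma_{\mathcal L}(-j-1). \tag{0.1}$$

The number $\sigma_{\mathcal L}(d)$ is the rank of the restriction of $H^0(\mathcal L(d))$ to a general plane. In particular, it does not increase when we pass to a subsheaf.

The next statement is due to Grauert, Mülich and Spindler, see [OSS, Ch. II, Thm. 2.1.4]. It implies that $E$ is trivial on a general line.

**0.3. Theorem.** *Let $G$ be a vector bundle on $P^3$ whose restriction to a general line $L$ is $\bigoplus\mathcal O(a_i)$, $a_1\ge a_2\ge\cdots$. If $a_p\ge a_{p+1}+2$, then there is a subsheaf $G'\subset G$ with torsion-free quotient such that $G'_L=\mathcal O(a_1)\oplus\dots\oplus\mathcal O(a_p)$ for general $L$.*

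**0.4.** We use two constructions, see [H1, §1]. By Serre's, a curve $Y$ is a local complete intersection with $\omega_Y\cong\mathcal O_Y(2k-4)$ if and only if it fits into an exact sequence

$$0\to\mathcal O(-k)\to F\to\mathcal I_Y(k)\to0$$

with $F$ locally free of rank 2. By Ferrand's [F], if $X$ is a smooth curve, then the kernel of any surjection $\mathcal I_X\to\omega_X(2)$ defines such a curve $Y$, with $k=1$.

**0.5.** For a finite subscheme $Z\subset P^2$ and a line $L$, the residual scheme $Z:L$ fits into

$$0\to\mathcal I_{Z:L}(k-1)\to\mathcal I_Z(k)\to\mathcal O_L(k-\deg(Z\cap L))\to0. \tag{0.2}$$

We call $\deg(Z\cap L)$ the *trace*. The following lemma is well known, cf. [GMS], [CHT]. We write $[\,\cdot\,]$ for 1 or 0 according as the condition inside holds or fails.

**0.6. Lemma.** *Suppose that $Z$ is reduced to the empty scheme by successive residuation along $\alpha$ lines, not necessarily distinct, with traces $\lambda_1>\dots>\lambda_\alpha\ge1$. Then*

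$$\Delta^2h^0(\mathcal I_Z(k))=[k\ge\alpha]+\#\{l:\lambda_l+l-1=k\}.$$

*Moreover, $H^0(\mathcal I_Z(k))=0$ for $k<\alpha$, and $H^1(\mathcal I_Z(k))=0$ for $k\ge\lambda_1-1$.*

*Proof:* By (0.2), the sheaf $\mathcal I_Z(k)$ is filtered with quotients $\mathcal O_{P^1}(k+1-l-\lambda_l)$, $l=1,\dots,\alpha$, followed by $\mathcal O_{P^2}(k-\alpha)$. The degrees on the lines do not decrease with $l$. So if one quotient has sections, the later ones have no $H^1$. Hence $h^0$ is additive along the filtration, and all the assertions follow.

## §1. The surface attached to a small term.

**1.1.** Fix $E$ and a general line $L$, and put $R_l=H^0(\mathcal O_L(l))$. For $t\ge1$ let $U_t$ be the image of the restriction map $H^1(E(-t))\to H^1(E_L(-t))$, and let $\rho_t=\dim U_t$. Clearly $R_1U_{t+1}\subset U_t$.

**1.2. Lemma.** $\rho_t\le s(t-1)$.

*Proof:* We have $H^0(E(-t))=H^0(E_L(-t))=0$. So the Koszul complex of $L$ gives an exact sequence

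$$0\to H^1(E(-t-2))\to H^1(E(-t-1))^2\to H^1(E(-t)).$$

The image of the last arrow has codimension $s(t-1)$ and restricts to zero on $L$.

**1.3.** Fix $t$, and put $V=H^1(E(-t))$, $\rho=\rho_t$. Consider the universal extension

$$0\to E(-t)\to G\to V\otimes\mathcal O\to0.$$

It satisfies $H^1(G)=0$. The bundle $G_L$ is an extension of a trivial bundle by $\mathcal O(-t)^2$, and $h^0(G_L)=\dim V-\rho$. Therefore

$$G_L=\mathcal O^{\dim V-\rho}\oplus\bigoplus_{i=1}^{\rho+2}\mathcal O(-b_i),\qquad 1\le b_1\le\dots\le b_{\rho+2}\le t,\qquad \sum b_i=2t.$$

The space $R_lU_t$ is the kernel of the surjection $H^1(E_L(l-t))\to H^1(G_L(l))$. This gives

$$\dim R_lU_t-\dim R_{l-1}U_t=\#\{i:b_i>l\}-2,\qquad 1\le l\le t-1. \tag{1.1}$$

We also have

$$b_{\rho+2}=t\ \Longrightarrow\ b_{\rho+1}\ge t-1. \tag{1.2}$$

Indeed, otherwise Theorem 0.3 would give a non-zero map $G\to\mathcal O(-t)$. But neither $E(-t)$ nor $\mathcal O$ admits such a map.

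**1.4. Lemma.** *Let $t\ge4$ and $\dim R_1U_t\le t-2$. Then $\rho_t\le\dim R_1U_t$. If equality holds, then $(b_i)=(1,\dots,1,b',b'')$ with $3\le b'\le b''$, and $\dim R_2U_t=\rho_t$.*

*Proof:* Let $\nu$ be the number of $b_i\ge2$. By (1.1), $\dim R_1U_t=\rho+\nu-2$.

If $\nu=0$, this equals $2t-4>t-2$. If $\nu=1$, then $b_{\rho+2}\le t-1$ by (1.2), so $\rho\ge t$ and $\dim R_1U_t\ge t-1$. Both cases contradict the hypothesis. Thus $\nu\ge2$, which is the first assertion.

In the case of equality $\nu=2$ and $b'+b''=2t-\rho\ge t+2$. If $b'=2$, then $b''=t$, contrary to (1.2). So $b'\ge3$, and (1.1) gives $\dim R_2U_t=\dim R_1U_t$.

**1.5. Proposition.** *Let $t\ge4$ and $\dim R_1U_t=\rho_t=e\le t-2$. Then there is a divisorial sheaf $\mathcal L$ on a surface of degree $e$ such that $H^1(E(d))\cong H^0(\mathcal L(d))$ for all $d\le-t$.*

*Proof:* If $V=0$, then $e=0$. The groups $H^1(E(d))$, $d\le -t$, inject into $V$, and we take $\mathcal L=0$.

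Let $V\ne0$. By Lemma 1.4 and Theorem 0.3, there is a saturated subsheaf $G'\subset G$ of rank $\dim V$, with $c_1(G')=-e$ and

$$(G/G')_L=\mathcal O(-b')\oplus\mathcal O(-b'').$$

A non-zero subsheaf of $E(-t)$ has $c_1<-t$, and a subsheaf of $V\otimes\mathcal O$ has $c_1\le0$. Hence $G'\cap E(-t)=0$. Putting $E'=(G/G')^{**}(t)$, we get an exact sequence

$$0\to E\to E'\to\mathcal L\to0,$$

where $E'$ is reflexive of rank 2 with $c_1(E')=e$. The sheaf $\mathcal L$ has depth $\ge2$. So it is a Cohen–Macaulay sheaf on the surface $S$ of degree $e$ defined by the determinant of $E\to E'$.

At the generic points of $S$ the sheaf $\mathcal L(-t)$ is generated by $V$. Suppose that it needs two generators at one of them. Let $C$ be a general plane section of the corresponding reduced component. Then $\mathcal L(-t)|_C=E'(-t)|_C$ is a generically generated vector bundle on $C$ of negative degree, which is impossible. Thus $\mathcal L$ is divisorial.

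For $d\le-t$ the sheaf $E'(d)$ has no sections on $L$. Hence it has none on a general plane through $L$, nor on $P^3$. So multiplication by the equation of that plane is injective from $H^1(E'(d-1))$ to $H^1(E'(d))$. The map $H^1(E(-t))\to H^1(E'(-t))$ factors through $H^1(G)=0$. It follows that $H^1(E(d))\to H^1(E'(d))$ is zero for all $d\le-t$. The cohomology sequence now gives the assertion.

**1.6.** *Proof of Theorem 2.* By Lemma 1.2, $\rho_{j+1}\le c\le j$. If $t\ge j+2$ and $\rho_{t-1}\le c$, then $\dim R_1U_t\le\rho_{t-1}\le t-2$, so $\rho_t\le\rho_{t-1}$ by Lemma 1.4. Thus $\rho_t$ does not increase for $t\ge j+1$.

Let $k\ge0$ be the least integer with $\rho_{j+k+2}=\rho_{j+k+1}$, and call this value $e$. Then $e\le c-k$. Equality holds in Lemma 1.4 for $t=j+k+2$, and $R_1U_{j+k+2}=U_{j+k+1}$.

If $k=0$, apply Proposition 1.5 with $t=j+2$. If $k\ge1$, then

$$\dim R_1U_{j+k+1}=\dim R_2U_{j+k+2}=e,$$

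and we apply it with $t=j+k+1$. In both cases $s(i)=s_{\mathcal L}(i)$ for $i\ge t-1$. The theorem is proved.

## §2. Planes, quadrics and cubics.

In this section $\mathcal L$ is a divisorial sheaf on a surface $S$ of degree $e\ge1$, and $m=m(\mathcal L)$.

**2.1. Lemma.** *If $S$ is a union of planes, possibly with multiplicities, then for every $j\le m$*

$$\sum_{i=j}^m\bigl(s_{\mathcal L}(i)-e\bigr)\le\binom e2 .$$

*Proof:* Let $l_1\cdots l_e$ be the equation of $S$, and let $\mathcal L_k\subset\mathcal L$ be the kernel of multiplication by $l_1\cdots l_k$. The kernel of $l_k$ has depth 2 and rank 1 on the plane $l_k=0$. So it is a line bundle $\mathcal O(a_k)$ on that plane, and $a_k\le m+1$. Multiplication by $l_1\cdots l_{k-1}$ embeds $\mathcal L_k/\mathcal L_{k-1}$ into $\mathcal O(a_k+k-1)$. Restricting to a general plane, we obtain

$$\sigma_{\mathcal L}(-j-1)\le\sum_{k=1}^e(m-j+k)=e(m-j+1)+\binom e2 .$$

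It remains to use (0.1).

**2.2.** If $S$ is a plane, then $s_{\mathcal L}(i)=1$ for $i\le m$. If $S$ is an irreducible quadric, then

$$s_{\mathcal L}(i)=2\quad\text{for all } i<m. \tag{2.1}$$

Indeed, on a smooth quadric $\mathcal L=\mathcal O(a,b)$ with $a\le b$, and $h^0(\mathcal L(d))=(a+d+1)(b+d+1)$ for $d\ge-a$. This gives (2.1), with $s_{\mathcal L}(m)=b-a+1$. On a cone, $\mathcal L$ is a twist of $\mathcal O_S$ or of the ideal of a ruling. These are the cokernels of $\mathcal O(-2)\to\mathcal O$ and of $\mathcal O(-2)^2\to\mathcal O(-1)^2$, and (2.1) holds again.

We can now prove the first part of Theorem 3. Apply Theorem 2 with $c=2$. If $k=2$, then $e=0$, so the spectrum ends at $j$ or $j+1$, and (a) holds. If $k\le1$, then $s(i)=s_{\mathcal L}(i)$ for all $i>j$. An irreducible quadric gives (a), and the other cases give (b) by Lemma 2.1.

**2.3. Lemma.** *Let $S$ be an irreducible cubic. If $s_{\mathcal L}(i_0)=3$ for some $i_0\le m-3$, then for every $j\le i_0$*

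$$\sum_{i=j}^{i_0}\bigl(s_{\mathcal L}(i)-3\bigr)\le1 .$$

*Proof:* Put $d=-i_0-1$ and $N_k=H^0(\mathcal L(k))$. Let $x_0,x_1,x_2$ be general linear forms. They define the plane cubic $C=S\cap\{x_0=0\}$ and three points $C\cap\{x_1=0\}$.

a) Since $N_{d-3}\ne0$, the space $N_{d-1}$ maps onto the three-dimensional space of sections over these points. The forms $x_0,x_1$ are a regular sequence on $\bigoplus N_k$, so $N_d/(x_0,x_1)N_{d-1}$ has dimension $s_{\mathcal L}(i_0)=3$. Hence

$$N_d=(x_0,x_1,x_2)N_{d-1}. \tag{2.2}$$

Let $\mathcal M\subset\mathcal L$ be the subsheaf generated by $N_{d-1}$. By (2.2), every section of $\mathcal L(d)$ lies in $\mathcal M(d)$.

b) We claim that $\mathcal L/\mathcal M$ restricted to $C$ has length at most 1. Let $\Gamma\subset S$ be an irreducible curve at whose generic point $\mathcal M\neq\mathcal L$. Let $(A,\mathfrak m)$ be the local ring of $S$ at that point, and let $\theta\in N_{d-1}$ be general.

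Suppose first that $\mathcal M$ is invertible there, so that it is generated by $\theta$. Consider the sequence

$$0\to\mathcal O_S(1)\to\mathcal Hom(\mathcal I_\Gamma,\mathcal O_S)(1)\to\omega_\Gamma(2)\to0.$$

We have $H^1(\mathcal O_S(1))=0$ and $H^0(\omega_\Gamma(2))\ne0$. So the middle term has a section $\xi$ which is not regular along $\Gamma$. Since $A$ is Gorenstein, every fractional ideal properly containing $A$ contains $\mathfrak m^{-1}$. Therefore $\xi\theta$ is a section of $\mathcal L(d)$ in codimension 1, and hence everywhere. It does not lie in $\mathcal M(d)$, contrary to a).

Thus $\mathcal M$ is not invertible along $\Gamma$. So $S$ is non-normal, $\Gamma$ is its double line, and the normalization $\tilde S$ is a smooth cubic scroll or the cone over a twisted cubic [Do, §9.2.1]. The normalization $\tilde A$ of $A$ satisfies $\mathfrak m\tilde A=\mathfrak m$ and $\dim_{A/\mathfrak m}\tilde A/\mathfrak m=2$. A fractional ideal $M$ lies between $\mathfrak m M=\mathfrak m M\tilde A$ and $M\tilde A$. Hence it is either principal or an $\tilde A$-module, and it always contains an $\tilde A$-submodule of colength at most 1.

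In particular, $\mathcal M$ is an $\tilde A$-module along $\Gamma$, generated by $\theta$. Suppose that its colength in $\mathcal L$ is at least 2. Then $\mathcal L$ contains $\mathcal M(\Gamma')$ there, for some curve $\Gamma'\subset\tilde S$ lying over $\Gamma$. The sheaf $\mathcal O_{\tilde S}(1)(\Gamma')$ has a section $\xi$ with a pole along $\Gamma'$. Indeed, either $\Gamma'$ moves in a linear system, or it is the directrix of the smooth scroll. In the second case this sheaf has degree 0 on $\Gamma'$, and $H^1(\mathcal O_{\tilde S}(1))=0$. Again $\xi\theta$ contradicts a). The claim is proved.

c) For $k\ge d$, let $W_k\subset H^0(\mathcal M_C(k))$ be spanned by the products of $N_d$ with forms of degree $k-d$. By (2.2) we have $W_{k+1}=x_1W_k+x_2W_k$. Hence the quotients $W_{k+1}/x_1W_k$ have dimension at most 3, and

$$\dim W_k\le\sigma_{\mathcal L}(d)+3(k-d).$$

For large $k$ the left side equals $\chi(\mathcal M_C(k))$. Both sides are then linear of slope 3, so $\chi(\mathcal M_C(k))\le\sigma_{\mathcal L}(d)+3(k-d)$ for all $k$.

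Finally, $\mathcal L_C(d-1)$ contains $\mathcal O_C$ with finite colength, so $H^1(\mathcal L_C(k))=0$ for $k\ge d$. By b),

$$\sigma_{\mathcal L}(k)\le\chi(\mathcal L_C(k))\le\sigma_{\mathcal L}(d)+3(k-d)+1.$$

In view of (0.1), this is the assertion.

**2.4. Proposition.** *Let $S$ be a cubic which is not a union of planes. Consider a block of consecutive values $s_{\mathcal L}(i)$ which are all $\ge3$. After deleting at most ten of them, it becomes a string of 3's followed by a string of numbers $\ge4$.*

*Proof:* For irreducible $S$, apply Lemma 2.3 to the last index $i_0\le m-3$ of the block with $s_{\mathcal L}(i_0)=3$, if there is one. It suffices to delete one earlier term and the terms with indices $m-2,m-1,m$.

Otherwise $S$ has equation $xq$, where $x$ is linear and $q$ is an irreducible quadric. Let $\mathcal A,\mathcal B\subset\mathcal L$ be the kernels of $x$ and of $q$. They are divisorial on the plane and on the quadric respectively. We have injections

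$$\mathcal A\oplus\mathcal B\to\mathcal L\xrightarrow{(q,x)}\mathcal A(2)\oplus\mathcal B(1).$$

By n.0.2 and n.2.2,

$$\sum_{i=j}^{j'}s_{\mathcal L}(i)\le\sum_{i=j-2}^{j'}s_{\mathcal A}(i)+\sum_{i=j-1}^{j'}s_{\mathcal B}(i)\le3(j'-j+1)+4,$$

unless $j-1\le m(\mathcal B)\le j'$. Removing the indices $m(\mathcal B)$ and $m(\mathcal B)+1$ cuts the block into at most two parts. Each part has at most four terms different from 3.

## §3. The upper bound.

**3.1.** The *weight* of a finite sequence of positive integers is its sum. Call a set of sequences *small* if it has $O(\vartheta^w)$ members of weight $w$ for some $\vartheta<3^{1/3}=1.442\ldots$. Call it *moderate* if it has $O(3^{w/3})$ such members.

Small sets remain small under finite unions, under concatenation, and under insertion of a bounded number of arbitrary terms. The concatenation of a small set with a moderate one, in either order, is moderate.

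The sequences with all terms $\ge4$ form a small set. Their growth rate is the root $1.380\ldots$ of $\vartheta^4=\vartheta^3+1$.

Next, consider sequences consisting of $\ell_2$ terms $\ge2$, with sum $2\ell_2+X_2$, followed by $\ell_1$ ones. The inequality in Theorem 3(b) reads

$$X_2\le\ell_1+1. \tag{3.1}$$

It implies $\ell_2+X_2\le(w+1)/2$. For given $\ell_1,\ell_2,X_2$ there are at most $2^{\ell_2+X_2}$ sequences. As $\sqrt2<3^{1/3}$, the sequences satisfying (3.1) form a small set. So, by (H) and the first part of Theorem 3, the tails of spectra which begin with a term $s(j)\le2$, $j\ge2$, form a small set.

**3.2. Lemma.** *Let $\mathcal P$ be the set of sequences consisting of $\ell_3$ terms $\ge3$ with sum $3\ell_3+X_3$, then $\ell_2$ terms $\ge2$ with sum $2\ell_2+X_2$, then $\ell_1$ ones, subject to (3.1) and*

$$X_3+X_2\le\ell_2+2\ell_1+3. \tag{3.2}$$

*Then $\mathcal P$ is moderate.*

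*Proof:* Let $\xi,\eta\ge0$ be the differences between the two sides of (3.1) and of (3.2) respectively. For a sequence of weight $w$ one finds

$$\ell_3+X_3=\frac w3+1+\xi-\frac{2\eta}3,\qquad \ell_2+X_2=X_3-1-2\xi+\eta .$$

Fix $w,\xi,\eta$. Then $X_2$ and $X_3$ determine $\ell_1,\ell_2,\ell_3$, and the number of sequences with these data is at most

$$\binom{\ell_3+X_3}{X_3}\binom{\ell_2+X_2}{X_2}.$$

Summing first over $X_2$ and then over $X_3$, we get at most

$$2^{\eta-2\xi-1}\,3^{\,w/3+1+\xi-2\eta/3}=\frac32\cdot3^{w/3}\Bigl(\frac34\Bigr)^{\xi}\Bigl(\frac89\Bigr)^{\eta/3}.$$

The sum over $\xi$ and $\eta$ converges.

**3.3.** *Proof of the upper bound in Theorem 1.* It suffices to show that the sequences $s(1),\dots,s(m)$ coming from spectra form a moderate set. Indeed, their weight is less than $n/2$, and together with $n$ they determine $s(0)$.

Let $j$ be the first index $\ge3$ with $s(j)\le3$. The part before $j$, or the whole sequence if there is no such index, ranges over a small set. If $s(j)\le2$, the rest is small by n.3.1. So let $s(j)=3$, and take $k,e,\mathcal L$ from Theorem 2.

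If $e\le2$, then the part of the sequence from $j+3$ on is described by Lemma 2.1 and n.2.2. It ranges over a small set by n.3.1.

Let $e=3$. Then $k=0$, and $s(i)=s_{\mathcal L}(i)$ for $i>j$. Write this tail as a block of terms $\ge3$, followed by a second block which is empty or begins with a term $\le2$. The second block ranges over a small set. If the cubic is not a union of planes, then so does the first block, by Proposition 2.4.

If the cubic is a union of planes, then Lemma 2.1 gives (3.2). By (H) and Theorem 3, either (3.1) holds, or the second block is $2,\dots,2,s(m)$ with $s(m)\ge4$. In the first case the tail belongs to $\mathcal P$. In the second case it does so after its last term is deleted. Lemma 3.2 completes the proof.

## §4. Pencils on a multiple plane.

We construct bundles from morphisms to $P^1$ defined on a sixfold plane outside a finite set. We first choose a pencil on the reduced plane, and then extend it with prescribed behaviour at its base points.

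**4.1.** Let $H\subset P^3$ be the plane $x=0$. Begin with two general cubic forms $u,v$ on $H$. A *move of order* $\nu\in\{1,5\}$ is the following operation. Interchange $u$ and $v$ if necessary, so that $\deg v\le\deg u$. Then replace $v$ by

$$\ell^\nu v+fu,$$

where $\ell$ is a general linear form and $f$ is a general form of degree $\deg v+\nu-\deg u$. If this degree is negative, we take $f=0$.

The inequality $|\deg u-\deg v|\le5$ is preserved, so $f=0$ occurs only for $\nu=1$. The forms stay coprime, and they stay reduced by Bertini's theorem. Neither of them vanishes identically on a line used in a move of order 5. Each move increases $T=\deg u+\deg v$ by $\nu$.

The old base points $u=v=0$ persist, and $\deg u$ new ones appear on the line $\ell=0$. By generality, each line of order 5 contains only the base points created by its own move.

At a new base point $P$, the local equations $y$ of $\ell$ and $z$ of $u$ are coordinates. Put $\Lambda=\mathbf C[[y,z]]$. Later moves are invertible at $P$. Hence the pair $(u,v)$ remains equivalent to $(z,y^\nu)$ under $GL_2(\Lambda)$. The nine initial base points have this form with $\nu=1$.

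In each move of order 5 we *mark* some number $\lambda$ of the new base points, subject to

$$2\lambda\le T-5, \tag{4.1}$$

where $T$ is the total degree before the move. This implies $\lambda\le\deg v$. Put $J_P=(z^2,y^5)$ at a marked point and $J_P=(z,y^\nu)$ at an unmarked one.

**4.2. Lemma.** *Let $T$ be the total degree after any sequence of moves.*

*(a) The scheme defined by all the ideals $J_P$ imposes independent conditions on forms of degree $\ge T-2$.*

*(b) Consider the scheme defined by the $J_P$ at the marked points, together with any one reduced unmarked base point. It imposes independent conditions on forms of degree $\ge T-5$.*

*Proof:* Both statements hold for two cubics. Consider a move from $T$ to $T+\nu$, and apply (0.2) $\nu$ times along the new line. The residual scheme is the one of the previous stage, or a part of it.

In (a) the traces are $\deg u+\lambda\le T$, where $\lambda=0$ if $\nu=1$. The forms restricted to the line have degree $\ge T-1$. In (b) the traces are at most $2\lambda+1\le T-4$, and the forms have degree $\ge T-4$. So $H^1$ vanishes on the line at each step, and we conclude by induction.

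**4.3.** Suppose that at the end $\deg u=\deg v=D$. Let $\Sigma$ be the set of base points, and let $H_k$ be the surface $x^k=0$. An *extension of order* $k$ is a morphism $r:H_k\setminus\Sigma\to P^1$ which restricts to $v/u$ on $H$. We also regard $r$ as a rational function on $H_k$.

Given an extension of order 6, define for $k=3,6$

$$F_k=\{(a,b)\in\mathcal O_{P^3}^2:\ a+br=0\text{ on }H_k\}.$$

These sheaves are reflexive of rank 2 with $c_1=-k$, and they are locally free outside $\Sigma$.

Let $\mathcal L$ be the direct image on $H_3$ of the line bundle $r^*\mathcal O(1)$ on $H_3\setminus\Sigma$. Filter $\mathcal L$ by the order of vanishing along $H$. The successive quotients are

$$\mathcal I_Z(D),\qquad\mathcal I_{Z'}(D-1),\qquad\mathcal O_H(D-2), \tag{4.2}$$

the last being a subsheaf. Here $Z,Z'\subset H$ are finite schemes supported in $\Sigma$.

**4.4.** We now describe the local models. The completed local ring of $P^3$ at $P\in\Sigma$ is $\Lambda[[x]]$. Using the matrix from n.4.1, we normalize the pencil at $P$ to $y^\nu/z$. All formulas are understood modulo $x^6$.

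*Type* 0, at an unmarked point:

$$r=\frac{\tilde v}{\tilde u}+\frac{x^3\psi}{\tilde u^2},$$

where $\tilde u,\tilde v\in\Lambda[[x]]$ reduce to $z,y^\nu$ modulo $x$, and $\psi$ is a unit.

*Type* I, at a marked point:

$$r=\frac{y^6}{yz+x}.$$

*Type* II$_\kappa$, $\kappa=1,2$, at a marked point: put $g=y^\kappa$, $h=y^{5-2\kappa}$, $p=gh+x$, and

$$r=\frac{g(p+x)}{z}-\frac{x^2p}{z^2}+\frac{hx^4}{z^3}.$$

Each of these is regular where $z\ne0$ and reduces to $y^\nu/z$ modulo $x$. We also assign a given type to anything obtained from its model by $GL_2(\Lambda[[x]])$ and by automorphisms of $\Lambda[[x]]$ which fix $x$ and are trivial modulo $x$. These operations do not affect local freeness of $F_6$ or the schemes $Z,Z'$.

**4.5. Lemma.** *Each model is a morphism on the punctured spectrum, and $F_6$ is free at $P$. The ideals of $Z$ and $Z'$ at $P$ are as follows.*

| type | $Z$ | $Z'$ |
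|---|---|---|
| 0 | $(1)$ | $(1)$ |
| I | $(z,y^2)$ | $(z,y)$ |
| II$_\kappa$ | $(z,y^\kappa)$ | $(1)$ |

*Proof:* a) Suppose that $r=A/B$, where $B\not\equiv0$ modulo $x$ and $x^6=A\gamma+B\delta$. Then $(-A,B)$ and $(\delta,\gamma)$ lie in $F_6$ and have determinant $-x^6$. They span a free module which agrees with $F_6$ in codimension 1, and hence everywhere. So it suffices to find $A,B$ with $x^6\in(A,B)$.

For type 0 take $A=\tilde u\tilde v+x^3\psi$, $B=\tilde u^2$. For type I take $A=y^6$, $B=yz+x$. For type II take

$$A=a_1z+a_0,\qquad B=z^2+hpz+h^2x^2,$$

where $a_1=g(p+x)$ and $a_0=p(p^2-2x^2)$. Using $ha_1=p^2-x^2$, one checks that $Br=A+h^3x^6/z^3$. The resultant of $A$ and $B$ with respect to $z$ is

$$a_0^2-hp\,a_0a_1+h^2x^2a_1^2=-x^2p^2(p^2-2x^2)+x^2(p^2-x^2)^2=x^6 .$$

So $x^6\in(A,B)$.

For types I and II the function $A$ is a unit at the generic point of $z=x=0$, so $1/r$ is regular there. For type 0 we have $1/r=\tilde u/\tilde v-x^3\psi/\tilde v^2$. Thus each model is a morphism.

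b) For type 0 the sheaf $\mathcal L$ is free, generated by $1/\tilde u$.

In the other cases, the polar divisor of $r$ on $H_3$ has equation $z+x^\epsilon/g$ at the generic point of $z=0$. Here $(\epsilon,g)=(1,y)$ for type I. For type II we have $\epsilon=2$, because

$$B\equiv(z+x^2/g)(z+hp-x^2/g)\pmod{x^3}.$$

Hence $\mathcal L$ consists of the sums $f=f_0+f_1x+f_2x^2$, $f_i\in\Lambda[1/z]$, such that $(z+x^\epsilon/g)f$ has coefficients in the localization $\Lambda_{(z)}$. The ideal of $Z$ consists of the elements $zf_0$. The ideal of $Z'$ consists of the elements $zf_1$ for those $f$ with $f_0=0$.

If $f_0=\phi/z$, then the coefficient of $x^\epsilon$ shows that $\phi\in(z,g)$.

For type II the elements $1$, $g/z-x^2/z^2$ and $x/z$ belong to $\mathcal L$. This gives the last row of the table.

For type I the same condition applies to $zf_1$ when $f_0=0$. The elements $x$ and $x(y/z-x/z^2)$ then give the ideal $(z,y)$ for $Z'$. The elements $1$ and $y^3/(yz+x)$ show that the ideal of $Z$ contains $(z,y^2)$. It does not contain $y$. Indeed, $f_0=y/z$ forces $f_1=(\phi z-1)/z^2$ with $\phi\in\Lambda$. The coefficient of $x^2$ then requires $\phi z-1\in(y,z^2)$, which is false.

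**4.6. Proposition.** *Assign to each marked point one of the types* I, II$_1$, II$_2$, *and to each unmarked point the type* 0. *There is an extension of order 6 having these types.*

*Proof:* Let $1\le k\le5$. Suppose that we have an extension $r$ of order $k$ which, at each $P$, is the truncation of a local extension $r_P$ of the required type. For $k=1$ this is the pencil itself.

The pull-back of the tangent bundle of $P^1$ is $\mathcal O_H(2D)$. So the obstruction to extending $r$ to order $k+1$ lies in $H^1(H\setminus\Sigma,\mathcal O(2D-k))$. Since $H^1(H,\mathcal O(2D-k))=0$, this group injects into the sum of the corresponding groups for the punctured spectra of the rings $\Lambda$. There the obstruction vanishes, because $r_P$ exists. Thus extensions of order $k+1$ exist. They form an affine space under the forms $w$ of degree $2D-k$ on $H$.

Such an extension differs from $r_P$, modulo $x^{k+1}$, by $x^kw_P/z^2$ with $w_P\in\Lambda$. Adding a form $w$ changes $w_P$ by $w$ times a fixed unit. We now list the errors $w_P$ which can be absorbed into $r_P$ without changing its type.

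At a marked point any $w_P=\gamma z^2+\delta y^5\in J_P$ can be absorbed. We add $x^k\gamma$ to $r_P$ and substitute $z-x^k\delta$ for $z$.

At an unmarked point with $k\le2$, any $w_P\in J_P$ can be absorbed into $\tilde u$ and $\tilde v$. For $k=3$ the error can be absorbed into $\psi$, provided that $\psi+w_P$ is still a unit. For $k=4,5$ it can always be absorbed into $\psi$.

For $k\le2$, Lemma 4.2(a) allows us to arrange $w_P\in J_P$ at all base points. For $k\ge3$, Lemma 4.2(b) shows that the extensions with $w_P\in J_P$ at all marked points form a non-empty affine space. It also shows that, for each unmarked $P$, the value $w_P(P)$ is a non-constant function on this space. So a general member of the space will do. This completes the induction.

**4.7. Theorem.** *Let $\lambda_1>\dots>\lambda_\alpha\ge1$ and $\mu_1>\dots>\mu_\beta\ge1$, where $\alpha\ge1$, $\beta\ge0$, and extend both sequences by zeros. Let $D$ be an integer. Suppose that*

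$$\mu_1\le\alpha,\qquad\mu_i\le\lambda_{2i}\ \text{ for all } i, \tag{4.3}$$

$$2\lambda_{2i-1}+5i\le2D-10\qquad\text{for }1\le i\le\lceil\alpha/2\rceil. \tag{4.4}$$

*Then there is a stable rank 2 bundle $E$ with $c_1=0$, $c_2=6D-9$ and spectrum*

$$\begin{aligned}s(i)={}&[i\le D-3]+[i\le D-2-\beta]+[i\le D-1-\alpha]\\&+\#\{l\le\beta:\mu_l+l=D-1-i\}+\#\{l\le\alpha:\lambda_l+l=D-i\}.\end{aligned} \tag{4.5}$$

*Moreover, $E(3)$ has a section vanishing on a curve.*

*Proof:* a) Put $q=\lceil\alpha/2\rceil$. Make moves of order 1 until $T=2D-5-5q$; this number is at least 7 by (4.4). Then make moves of order 5 along lines $L_q,\dots,L_1$, and finally five moves of order 1. At the end $T=2D$ and the two degrees differ by at most 1, so both equal $D$.

On $L_i$ mark $\lambda_{2i-1}$ points. This is allowed, since (4.4) is then exactly (4.1). Assign type I to $\mu_i$ of them, type II$_2$ to $\lambda_{2i}-\mu_i$ of them, and type II$_1$ to the rest. Take $r$ from Proposition 4.6.

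By Lemma 4.5 the sheaf $E=F_6(3)$ is locally free, with $c_1=0$. The scheme $Z$ has traces $\lambda_1,\dots,\lambda_\alpha$ along $L_1,L_1,L_2,L_2,\dots$. The scheme $Z'$ has traces $\mu_1,\dots,\mu_\beta$ along $L_1,L_2,\dots$.

By (4.4) we have $\lambda_1\le D-8$. So (4.2) and Lemma 0.6 give

$$H^1(\mathcal L(l))=0\ \text{ for } l\ge-3,\qquad H^2(\mathcal L(l))=0\ \text{ for } l\ge-4. \tag{4.6}$$

b) Put $E'=F_3(3)$. The inclusions of $F_6$ and of $x^3\mathcal O^2$ in $F_3$ give exact sequences

$$0\to E\to E'\to\mathcal L\to0,\qquad 0\to\mathcal O^2\to E'\to\mathcal Hom_{H_3}(\mathcal L,\omega_{H_3})(4)\to0 .$$

Indeed, outside $\Sigma$ the two cokernels are $\mathcal L$ and $\mathcal L^{-1}(3)$, and $\omega_{H_3}=\mathcal O(-1)$. Both cokernels have depth 2, so they are determined by their restrictions to the complement of $\Sigma$.

By (4.6) and Serre duality on $H_3$, we have $H^0(E'(d))=H^1(E'(d))=0$ for $d\le-1$, and $H^0(E')=H^0(\mathcal O^2)$. The last space maps to the span of the independent sections $1,r$ of $\mathcal L$. Therefore $H^0(E)=0$, and

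$$H^1(E(d))\cong H^0(\mathcal L(d)),\qquad d\le-1.$$

c) The function $h^0(\mathcal L(d))$ is additive along (4.2). Indeed, $\mathcal O_H(D-2+d)$ has no $H^1$. If $H^0(\mathcal I_Z(D+d))\ne0$, then $D+d\ge\alpha\ge\mu_1$, so $H^1(\mathcal I_{Z'}(D-1+d))=0$. Now Lemma 0.6 gives (4.5).

This formula shows that $s(0)=3$ and $\sum_{i\ge0}s(i)=3D-3$. Hence $c_2=6D-9$.

Finally, the section $(x^6,0)$ of $E(3)=F_6(6)$ has no zeros outside $H$. It does not vanish along $H$, since $(x^5,0)\notin F_6$. So it vanishes on a curve, $E$ being indecomposable.

## §5. The lower bound.

**5.1.** We regard $\lambda$ and $\mu$ as sets, with $\alpha$ and $\beta$ elements. Consider pairs

$$\lambda\subset\{1,\dots,K\},\qquad\alpha\ge3,\qquad\mu\subset\{1,\dots,\alpha-3\}. \tag{5.1}$$

For fixed $D\ge K$, distinct pairs give distinct sequences (4.5). Indeed, the terms counting elements of $\lambda$ occur only at $i\le D-1-\alpha$. Those counting elements of $\mu$ occur only at $D+1-\alpha\le i\le D-2-\beta$. Thus $D-\alpha$ is the first index with $s(i)=2$. This determines $\alpha$, and then $\lambda$. Next, $D-2-\beta$ is the last index with $s(i)\ge2$. This determines $\beta$, and then $\mu$.

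**5.2. Lemma.** *There is an integer $C$ such that, for all large $K$, at least $3^K/40$ of the pairs (5.1) satisfy (4.3) and (4.4) with $D=K+C$.*

*Proof:* Choose $\lambda$ at random, including each of $1,\dots,K$ independently with probability $2/3$. Independently, choose a set $\mu_\infty$ of positive integers, including each with probability $1/2$. Put $\mu=\mu_\infty\cap\{1,\dots,\alpha-3\}$. Every pair (5.1) then has probability $8\cdot3^{-K}$. So it suffices to show that the conditions hold with probability at least $1/5$.

By the law of large numbers, a random walk with negative drift has almost surely a finite supremum. Hence there is a constant $C_1$, independent of $K$, such that each of the following statements holds with probability at least $9/10$:

$$\tfrac52\,\#\{l:\lambda_l\ge t\}-2(K-t+1)\le C_1\quad\text{for all }1\le t\le K, \tag{5.2}$$

$$\#\bigl(\lambda\cap[1,t)\bigr)-2\,\#\bigl(\mu_\infty\cap[1,t)\bigr)\le C_1\quad\text{for all }1\le t\le K. \tag{5.3}$$

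In both cases the drift is $-1/3$. Given $\alpha\ge3$, the number $\beta$ is binomial with parameters $\alpha-3$ and $1/2$. So the probability that $\alpha\ge3$ and $\alpha-2\beta\ge C_1$ tends to $1/2$ as $K\to\infty$. For large $K$ all three events therefore hold with probability at least $1/5$.

Taking $t=\lambda_{2i-1}$ in (5.2) gives $2\lambda_{2i-1}+5i\le2K+C_1+5$. This implies (4.4) for a suitable $C$. Taking $t=\mu_i$ in (5.3) and using $\alpha-2\beta\ge C_1$ gives $\#\{l:\lambda_l\ge\mu_i\}\ge2i$. This is (4.3).

**5.3.** *Proof of the lower bound in Theorem 1.* By Theorem 4.7, n.5.1 and Lemma 5.2, the bound holds for large $n\equiv3\pmod 6$.

To reach the other residues, let $E$ be a bundle from Theorem 4.7, and let $Y$ be the zero curve of a section of $E(3)$. Then $\omega_Y=\mathcal O_Y(2)$ and $H^0(\mathcal I_Y(3))=0$. Add to $Y$ a disjoint smooth plane quintic $Y'$. By n.0.4, the union is the zero curve of a section of $E_1(3)$, where $E_1$ is again stable with $c_1=0$. For $d\le0$ we have

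$$h^1(E_1(d))=h^0(\mathcal O_{Y\sqcup Y'}(d+3))-h^0(\mathcal O_{P^3}(d+3))=h^1(E(d))+h^0(\mathcal O_{Y'}(d+3)).$$

So $s(0),s(1),s(2)$ each increase by 1, the other terms are unchanged, and $c_2$ increases by 5. This operation is injective on spectra. Repeating it at most five times, we reach every residue modulo 6.

Finally, $N(n)\ge1$ for all $n\ge1$, as Serre's construction applied to $n+1$ skew lines shows. Theorem 1 is proved.

## §6. Examples.

**6.1. Tails of type (a).** Here we use Ferrand doubling, as in [HR]. Let $X$ be a smooth curve of bidegree $(a,b)$ on a smooth quadric $Q$, with $2\le a\le b$. The bundle $N_X\otimes\omega_X(2)=N_X(-1)\otimes\omega_X(3)$ is globally generated of rank 2 on a curve. So it has a nowhere vanishing section, which is a surjection $\mathcal I_X\to\omega_X(2)$.

By n.0.4 we obtain a stable bundle $E$ such that, for $d\le-2$,

$$H^1(E(d))=H^0(\omega_X(d+3))=H^0(\mathcal O_Q(a+d+1,b+d+1)).$$

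Its spectrum ends with $s(1)=\dots=s(a-1)=2$ and $s(a)=b-a+1$. As $a$ and $b$ vary, this realizes all tails of type (a).

**6.2. Tails of type (b).** Consider a sequence of $\ell_2\ge1$ terms $\ge2$, with sum $2\ell_2+X_2$, followed by $\ell_1$ ones. Suppose that it begins with 2 and that $X_2\le\ell_1+1$. We place it at the indices from $j=D-2-\ell_1-\ell_2$ to $D-3$, and put $\beta=\ell_1+1$.

Any multiset of $\beta$ indices $i\le D-2-\beta$ has the form $\{D-1-\mu_l-l\}$ for a unique strictly decreasing sequence $\mu$ of positive integers. Take each index of the tail as many times as the prescribed term exceeds 2. Take the index $j-1$ the remaining $\beta-X_2$ times. The resulting $\mu$ does not depend on $D$.

Now let $\lambda=(\alpha,\alpha-1,\dots,1)$, with $\alpha$ so large that (4.3) holds and $D-1-\alpha<j$. Then take $D$ so large that (4.4) holds and $j\ge2$. The spectrum (4.5) has the prescribed tail. Together with n.2.2 and n.6.1, this proves Theorem 3.

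**6.3. Excluded sequences.** By Theorem 3, neither of

$$s(0),\,s(1),\,2,\,4,\,2\qquad\text{and}\qquad s(0),\,s(1),\,2,\,3,\,3$$

is a spectrum, whatever the first two terms are. For $s(0)=1$, $s(1)=2$ we get $c_2=21$, the value at which the counterexamples of [C] begin.

The condition $j\ge2$ in Theorem 3 cannot be dropped. The construction of n.6.1, applied to a smooth intersection of two quartics, gives the spectrum $1,2,3,4,3,2,1$.

**6.4. An extremal spectrum.** Take $\lambda=(2,1)$, $\mu=(1)$ and $D=10$. Theorem 4.7 gives a bundle with $c_2=51$ and spectrum $3,3,3,3,3,3,3,6$. The corresponding sheaf $\mathcal L$ on the triple plane attains equality in Lemma 2.1.

## References.

[BE] W. Barth, G. Elencwajg, Concernant la cohomologie des fibrés algébriques stables sur $P_n(\mathbf C)$, *Lecture Notes in Math.*, **683**, Springer-Verlag, 1978, 1–24.

[C] I. Coandă, On the spectrum of a stable rank 2 vector bundle on $\mathbb P^3$, arXiv:2401.10783 (2024).

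[CHT] S. Cooper, B. Harbourne, Z. Teitler, Combinatorial bounds on Hilbert functions of fat points in projective space, *J. Pure Appl. Algebra*, **215** (2011), 2165–2179.

[Da] E. Davis, 0-dimensional subschemes of $P^2$: new application of Castelnuovo's function, *Ann. Univ. Ferrara*, **32** (1986), 93–107.

[Do] I. Dolgachev, Classical algebraic geometry: a modern view, Cambridge Univ. Press, 2012.

[F] D. Ferrand, Courbes gauches et fibrés de rang 2, *C. R. Acad. Sci. Paris*, **281** (1975), A345–A347.

[GMS] A. Geramita, J. Migliore, L. Sabourin, On the first infinitesimal neighborhood of a linear configuration of points in $P^2$, *J. Algebra*, **298** (2006), 563–611.

[H1] R. Hartshorne, Stable vector bundles of rank 2 on $P^3$, *Math. Ann.*, **238** (1978), 229–280.

[H2] R. Hartshorne, Stable reflexive sheaves, *Math. Ann.*, **254** (1980), 121–176.

[H3] R. Hartshorne, Stable reflexive sheaves II, *Invent. Math.*, **66** (1982), 165–190.

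[HR] R. Hartshorne, A. P. Rao, Spectra and monads of stable bundles, *J. Math. Kyoto Univ.*, **31** (1991), 789–806.

[HS] R. Hartshorne, E. Schlesinger, Curves in the double plane, *Comm. Algebra*, **28** (2000), 5655–5676.

[OSS] C. Okonek, M. Schneider, H. Spindler, Vector bundles on complex projective spaces, Birkhäuser, Boston, 1980.
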